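# The asymptotic number and typical shape of interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of interval graphs on $n$ vertices, labelled and unlabelled, with second-order terms. We show that a uniformly random interval graph converges to the graph limit given by random intervals $[x,y]$ with density $6/(\pi^2(1-x)y)$. In particular, its edge density tends to $2/5$. We also find its clique number and independence number, and hence the width and height of a uniformly random interval order.

## 1. Introduction

A finite family of closed intervals defines an *interval graph*, in which intersecting intervals are adjacent. It also defines an *interval order*, in which $I<J$ when $I$ lies to the left of $J$. Let $g_n$ and $g_n^{\rm lab}$ count unlabelled and labelled interval graphs on $n$ vertices. Let $f_n$ and $\ell_n$ count unlabelled and labelled interval orders. Throughout, $\zeta=\pi^2/6$.

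### Previous results

For orders, Zagier [Z] together with Bousquet-Mélou, Claesson, Dukes and Kitaev [BCDK], and Brightwell and Keller [BK], proved respectively

$$f_n=c_0e^{\zeta/2}\sqrt n\,n!\,\zeta^{-n}\bigl(1+O(1/n)\bigr),\qquad 
\ell_n=c_0\sqrt n\,n!^2\,\zeta^{-n}\bigl(1+O(1/n)\bigr),\tag{1}$$

where $c_0=12\sqrt3\,\pi^{-5/2}$.

The problem of counting interval graphs goes back to Cohen, Komlós and Mueller [CKM] and to Hanlon [H]. Hanlon found generating functions but no asymptotic formula. Bounds were given in [GP, YP, ACJS]. The best that I know of are due to Bukh and Jeffs [BJ, including their final section]:

$$\tfrac12f_{n-2}\le g_n\le f_n,\qquad \tbinom n2\ell_{n-2}\le g_n^{\rm lab}\le \ell_n .$$

Each leaves a gap of a factor of order $n^2$.

The interval graph of $n$ independent uniform intervals is well understood. It has edge density $\sim2/3$, clique number $\sim n/2$ and independence number $\sim2\sqrt{n/\pi}$ [S, JSW]. It is not uniformly distributed among interval graphs.

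Bassino, Bouvel, Féray, Gerin and Pierrot [BBFGP, §1.2] found the limits of uniform permutation, circle and unit interval graphs, and left uniform interval graphs open. Brightwell and Keller [BK] remarked that results on the height or width of a uniform interval order "are likely to be much harder to come by".

### New results

**Theorem 1.** As $n\to\infty$,

$$g_n=\frac{f_n}2\Bigl(1-\frac{\pi^2}{6n}+O\Bigl(\frac{\log n}{n^2}\Bigr)\Bigr),\qquad
g_n^{\rm lab}=\frac{\ell_n}2\Bigl(1-\frac{\pi^2\log n}{6n}+O\Bigl(\frac1n\Bigr)\Bigr).$$

In particular,

$$g_n\sim\frac{6\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\sqrt n\,n!\Bigl(\frac6{\pi^2}\Bigr)^n,\qquad
g_n^{\rm lab}\sim\frac{6\sqrt3}{\pi^{5/2}}\sqrt n\,n!^2\Bigl(\frac6{\pi^2}\Bigr)^n.$$

In both settings, a uniform interval graph and the graph of a uniform interval order are at total variation distance $O(\log n/n)$.

Define a probability measure on intervals $[x,y]$ by

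$$d\rho=\frac6{\pi^2}\,\frac{dx\,dy}{(1-x)\,y},\qquad 0<x<y<1.$$

**Theorem 2.** Let $G_n$ be a uniform interval graph on $n$ vertices, labelled or unlabelled.

1. $G_n$ has an interval representation whose empirical measure converges weakly to $\rho$, in probability. Hence $G_n$ converges in probability to the graph limit defined by $\rho$. For fixed $r$, the proportion of $r$-sets that are independent tends to $r!\,6^r/(2r+1)!$. In particular, the edge density tends to $2/5$.
2. With probability tending to $1$, the clique number (which equals the chromatic number) is
$$\omega(G_n)=\frac{6\log^22}{\pi^2}\,n+O\bigl(\sqrt{n\log n}\bigr).$$
3. The independence number satisfies $\alpha(G_n)/\sqrt n\to\sqrt{12/\pi}$ in probability.

The same statements hold for a uniform interval order, labelled or unlabelled, where $\omega$ is the width and $\alpha$ is the height.

### Method

We adapt the approach of Hwang, Jin and Schlosser [HJS] to Fishburn matrices and Stoimenow's conjecture. They replace a signed generating function by a positive sum of products, using an identity of Andrews and Jelínek. They apply saddle-point bounds at $z=\zeta/n$ to the exponentially weighted case, and then transfer to other weights. Factorial growth then makes the composite terms negligible.

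We read the positive series as a probability model (§3) and use it to control the obstructions to unique representation (§4). For Theorem 2, the new ingredient is a saddle-point bound whose parameters vary along the line and which loses only a polynomial factor (§5).

The letters $c,C$ denote positive constants that may change from line to line.

## 2. Fishburn matrices

Every interval order has a unique *canonical model* [F, DJK]. This is a representation by intervals $I_v\subseteq[1,k]$ with integer endpoints, in which each of $1,\dots,k$ is both a left endpoint and a right endpoint.

Let $M_{ij}$ be the number of $v$ with $I_v=[i,j]$. Then $M$ is a *Fishburn matrix*: an upper triangular matrix of nonnegative integers with no zero row or column. Its *size* is its entry sum $n$, and its *dimension* is $k$. Each such matrix corresponds to one unlabelled order and to $n!/\prod M_{ij}!$ labelled orders.

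The sets $K_i=\{v:i\in I_v\}$ are distinct and are exactly the maximal cliques of the graph. Call an ordering of the maximal cliques *consecutive* if the cliques containing any given vertex are consecutive. Every consecutive ordering gives a canonical model, since no maximal clique contains another. Thus the labelled orders with graph $G$ correspond bijectively to the consecutive orderings for $G$.

Write $\mathbb P_{\rm u}$ and $\mathbb P_{\rm l}$ for the laws of uniform unlabelled and labelled orders of size $n$.

**Lemma 3.** Let $E_n$ be sets of Fishburn matrices of size $n$. Then $\mathbb P_{\rm l}(E_n)\le C\,\mathbb P_{\rm u}(E_n)$. If $\mathbb P_{\rm l}(E_n)\to0$, then $\mathbb P_{\rm u}(E_n)\to0$.

*Proof.* By (1), $\mathbb P_{\rm u}(M)/\mathbb P_{\rm l}(M)\asymp\prod M_{ij}!$, which gives the first claim. If $M$ has $n-d$ nonzero cells, this product is at most $(d+1)!$. The number of such $M$ is at most $f_{n-d}\binom{n-1}d\le Cf_n\zeta^d/d!$. So for every $d_0$,

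$$\mathbb P_{\rm u}(E_n)\le C(d_0+1)!\,\mathbb P_{\rm l}(E_n)+C\sum_{d>d_0}\zeta^d/d!.\qquad\square$$

We will also use, for fixed $j\geq1$, the estimate

$$\sum_{m=j}^{N-j}f_mf_{N-m}=O(f_{N-j}).\tag{2}$$

Indeed, the terms are of order $\zeta^{-N}\Gamma(m+\frac32)\Gamma(N-m+\frac32)$, which is symmetric and log-convex in $m$. Hence every term other than the first and last is $O(f_{N-j}/N)$.

## 3. The diagonal

Hwang and Jin [HJ] proved a central limit theorem for the trace. We need the following moment estimates.

**Lemma 4.** Let $D$ be the number of nonzero diagonal cells of $M$. For $n\ge2$,

$$\mathbb E_{\rm u}D=O(\log n),\qquad \mathbb E_{\rm l}\operatorname{tr}M=2\log n+O(1),\qquad \mathbb E_{\rm l}(\operatorname{tr}M)^2=O(n).$$

*Proof.* Count $0/1$ Fishburn matrices, including the empty one, with weight $w-1$ for each diagonal $1$ and $q-1$ for each other $1$. By [HJ, §2.4], their generating function is

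$$F=w+(w-1)^2\sum_{k\ge0}\prod_{j=1}^k(w-q^{-j}).$$

The Andrews–Jelínek identity [AJ, Proposition 2.3], in the form used in [HJS], is the formal identity

$$\sum_{k\ge0}w^k\prod_{j=1}^k\Bigl(1-\frac1{bq^{j-1}}\Bigr)=\sum_{k\ge0}bq^k\prod_{j=1}^k(1-bq^{j-1})(1-wq^j).$$

Taking $b=wq$ gives

$$F=\sum_{k\ge0}wq^k\prod_{j=1}^k(wq^{j-1}-1)^2.\tag{3}$$

The $k$th term counts $0/1$ *arrays* of the following shape. There are two *compulsory* rows of each length $1,\dots,k$, which must be nonzero, and one free row of length $k+1$. The first cell of each row is *special*, and plays the role of a diagonal cell.

In the unlabelled case, fill arrays with nonnegative integers of sum $n$, and call each nonzero cell an *item*. In the labelled case, fill them with $n$ labelled balls, and call each ball an item. By (3) there are $f_n$, respectively $\ell_n$, filled arrays. In a uniform one, the number $X$ of items in special cells has the law of $D$, respectively $\operatorname{tr}M$.

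Let row $R$ have length $|R|$ and contain $r_R$ items. Given $k$ and all the $r_R$, symmetry within rows shows that $X$ has mean

$$\sum_R\frac{r_R}{|R|}=2H_k+Y,\qquad Y=\sum_R\frac{r_R-\mathbf 1[R\text{ compulsory}]}{|R|}\in[0,n],$$

where $H_k=1+\dots+1/k$. In the labelled case $X$ is conditionally a sum of independent binomials, so its conditional variance is at most this mean.

Now $Y$ is at most the sum of $1/|R|$ over the items that are not alone in a compulsory row. Lowering such a cell by $1$, or deleting such a ball, leaves a filled array of size $n-1$. The original is recovered from the cell concerned and, in the labelled case, the deleted label. In an array of size $n-1$, the sum of $1/|R|$ over all cells is $2k+1\le n$. Therefore $\mathbb EY$ is at most $nf_{n-1}/f_n$, respectively $n^2\ell_{n-1}/\ell_n$. Both are $O(1)$, and so $\mathbb EY^2\le n\,\mathbb EY=O(n)$.

Since $k\le n$, all the upper bounds follow. For the lower bound on $\mathbb E_{\rm l}\operatorname{tr}M$, note that an array has $(k+1)^2$ cells. So at most $n(n/4)^{2n}$ labelled arrays have $k+1\le n/4$. This is exponentially smaller than $\ell_n$, because $e^2\zeta<16$. Hence $\mathbb EH_k=\log n+O(1)$. $\square$

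## 4. Proof of Theorem 1

A *block* of a canonical model is a segment $J=[a,b]\ne[1,k]$, with integers $a<b$, such that every $I_v$ meeting $J$ either contains $J$ or is contained in $J$. Blocks play the role of Hanlon's buried subgraphs [H]. The *weight* of $J$ is the number of $v$ with $I_v\subsetneq J$.

These inner intervals form a canonical model on $J$. Indeed, every interval with right endpoint in $[a,b)$ or left endpoint in $(a,b]$ is inner, and in particular $[a,a]$ and $[b,b]$ occur. So the weight lies between $2$ and $n-1$.

Call a block of weight $2$ *small*. It has the form $[a,a+1]$, with inner intervals $[a,a]$ and $[a+1,a+1]$. Let $S$ be the number of small blocks. Call $M$ *good* if $k\ge4$ and all its blocks are small, and *bad* otherwise. Let $M^*$ be the matrix of the reflected model.

**Lemma 5.** If $M$ is good, its graph has exactly $2^{S+1}$ consecutive orderings, and each has matrix $M$ or $M^*$.

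*Proof.* A segment $[a,b]\neq[1,k]$ with $a<b$ is a block if and only if reversing it gives another consecutive ordering. Reversing a block clearly does. Conversely, an interval violating the block condition contains, say, $a-1$ and $a$ but not $b$, and the reversal breaks it.

We use the theorem of Booth and Lueker [BL]. It gives a rooted tree whose leaves are the maximal cliques, and whose internal nodes have at least two children and are of type P or Q. The consecutive orderings are exactly the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes.

By the first paragraph, the leaves below a non-root internal node form a block, so there are exactly two of them. Suppose the root were a P-node with at least three children. The leaves below any two adjacent children would form a block, so all children would be leaves. Then $[1,3]$ would be a block, a contradiction. Hence every consecutive ordering arises by reversing some small blocks and then possibly the whole order.

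Distinct small blocks are disjoint, since otherwise their union would be a block that is not small. So all $2^{S+1}$ choices are allowed, and they give distinct orderings because $k\ge4$. Reversing a small block does not change the matrix. $\square$

### Exceptional matrices

Contract a block of weight $m$ to a point, and replace its inner intervals by a single one-point interval. This gives a Fishburn matrix of size $n+1-m$ and dimension at least $2$, with a marked nonzero diagonal cell. Together with the inner model, it determines $M$. By Lemma 4 and (2), the number of matrices having a block of weight between $3$ and $n-2$ is at most

$$C\log n\sum_{m=3}^{n-2}f_mf_{n+1-m}=O(f_{n-2}\log n).$$

If $m=n-1$, the contracted matrix is the $2\times2$ identity, so the graph has an isolated vertex. The matrices whose graph has an isolated vertex are the direct sums $M'\oplus(1)\oplus M''$, where $M'$ or $M''$ may be empty. By (2), there are $2f_{n-1}+O(f_{n-2})$ of them.

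Only $O(n^5)$ matrices have $k\le3$. Altogether, using Lemma 3,

$$\mathbb P_{\rm u}(\text{bad})=O(1/n),\qquad\mathbb P_{\rm l}(\text{bad})=O(1/n).\tag{4}$$

Finally, a matrix with $M=M^*$ is determined by its dimension, its antidiagonal, and the entries on one side of the antidiagonal, whose sum is at most $n/2$. So there are at most $n4^n\binom{n^2+\lfloor n/2\rfloor}{\lfloor n/2\rfloor}=n^{n/2}e^{O(n)}$ such matrices.

### Unlabelled graphs

There are $g_n-g_{n-1}$ interval graphs without an isolated vertex. All but $O(f_{n-2}\log n)$ of their matrices are good and satisfy $M\ne M^*$. By Lemma 5, the graph of such a matrix comes from exactly the two matrices $M$ and $M^*$. Hence

$$g_n-g_{n-1}=\tfrac12f_n-f_{n-1}+O(f_{n-2}\log n).$$

Applying this at $n-1$ and using $g_{n-2}\le f_{n-2}$ gives $g_{n-1}=\frac12f_{n-1}+O(f_{n-2})$. Therefore

$$g_n=\tfrac12(f_n-f_{n-1})+O(f_{n-2}\log n).$$

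The first formula follows, since $f_{n-1}/f_n=\zeta/n+O(n^{-2})$.

### Labelled graphs

The ratio $g_n^{\rm lab}/\ell_n$ is the $\mathbb P_{\rm l}$-mean of the reciprocal of the number of consecutive orderings. By Lemma 5 and (4),

$$g_n^{\rm lab}/\ell_n=\tfrac12\,\mathbb E_{\rm l}2^{-S}+O(1/n).$$

Let $S_2$ be the number of ordered pairs of disjoint small blocks. Then

$$0\le2^{-S}-1+S/2\le S_2+\mathbf 1[\text{bad}].$$

For $S\le1$ the middle term vanishes. For $S=2$ it equals $1/4$, and the two blocks are disjoint if $M$ is good. For $S\ge3$ we have $S_2\ge(S-1)(S-2)\ge S/2$.

Contract a small block, keeping the label of its left inner interval. This is a bijection onto triples consisting of a deleted label, an order of dimension at least $2$ on the remaining labels, and an element of that order whose interval is a point. Writing $\operatorname{tr}_m$ for the trace at size $m$, Lemma 4 gives

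$$\mathbb E_{\rm l}S=\frac{n\bigl(\ell_{n-1}\mathbb E_{\rm l}\operatorname{tr}_{n-1}-(n-1)\bigr)}{\ell_n}=\frac{2\zeta\log n}n+O(1/n).$$

Contracting two disjoint small blocks gives, in the same way,

$$\mathbb E_{\rm l}S_2\le\frac{n^2\ell_{n-2}}{\ell_n}\,\mathbb E_{\rm l}(\operatorname{tr}_{n-2})^2=O(1/n).$$

This proves the second formula.

In both settings, all but a fraction $O(\log n/n)$ of the orders lie in fibres of size exactly two of the map from orders to graphs. This gives the total variation bound. $\square$

**Corollary 6.** The number of maximal cliques of a uniform interval graph, labelled or unlabelled, is asymptotically normal with centring $6n/\pi^2$ and variance parameter $3(12-\pi^2)n/\pi^4$.

*Proof.* This number is the dimension of $M$. The stated limit law for the dimension is [HJS, Theorem 1], with entry generating function $1/(1-z)$ or $e^z$. Apply the total variation bound. $\square$

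## 5. A moving saddle point

By Theorem 1 and Lemma 3, it suffices to prove Theorem 2 for a **uniform labelled interval order**. We work with that model from now on.

For $i=1,\dots,k$, list the left endpoints at $i$ in uniformly random order, and then the right endpoints at $i$ in uniformly random order. The intervals become $n$ labelled pairs that partition $\{1,\dots,2n\}$.

Put $\varepsilon_t=+1$ at left endpoints and $\varepsilon_t=-1$ at right endpoints, and let $h_t=\varepsilon_1+\dots+\varepsilon_t$. For any word $\varepsilon$ in the letters $\pm1$, let $\varepsilon!$ be the product of the factorials of the lengths of its maximal runs.

Each labelled pairing comes from exactly one order and one way of breaking ties, so it has probability $1/(\ell_n\,\varepsilon!)$. It follows that

$$\mathbb P(\varepsilon)=\frac{n!}{\ell_n\,\varepsilon!}\prod_{t:\,\varepsilon_t=-1}h_{t-1}\tag{5}$$

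for every Dyck word $\varepsilon$. It also follows that:

**(★)** Given $\varepsilon$, the pairing is uniform. It can be generated from left to right, with each right endpoint $t$ closing one of the $h_{t-1}$ open intervals uniformly at random.

### The limit curve

For $0<u<1$ put

$$\lambda=-\log u,\qquad\nu=-\log(1-u),\qquad A=\frac\lambda{1-u}=\frac{\lambda}{1-e^{-\lambda}},\qquad B=\frac\nu u=\frac\nu{1-e^{-\nu}}.$$

Then

$$(e^\lambda-1)(e^\nu-1)=1.\tag{6}$$

Since $\int_0^1A\,du=\int_0^1B\,du=\zeta$, the variable $s=\int_0^u(A+B)$ ranges over $(0,2\zeta)$. Regard $u$ and

$$\eta=\lambda\nu,\qquad\theta=\log(\lambda/\nu),\qquad p=A/(A+B)$$

as functions of $s$. We have $d\eta/du=A-B$ and $d\theta/du=-(A+B)/\eta$, so

$$\eta'(s)=2p-1,\qquad\theta'(s)=-1/\eta.\tag{7}$$

As $s$ increases, $A$ decreases and $B$ increases, so $\eta$ is concave. It is symmetric about $s=\zeta$, has maximum $\log^22$ there, and vanishes at both ends. Hence

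$$\eta(s)\ge c\min(s,2\zeta-s).\tag{8}$$

The function $\theta$ is a decreasing bijection onto $\mathbb R$. Define $\psi$ by $\psi(\theta)=-\log\eta$. Then

$$\lambda=e^{(\theta-\psi(\theta))/2},\qquad\nu=e^{(-\theta-\psi(\theta))/2},\qquad\psi'=2p-1,\qquad0<\psi''\le\tfrac12.\tag{9}$$

To check the last claim, write $\psi'=\tanh(\frac12\log(A/B))$. Both $d\log A/d\log\lambda=1-\lambda/(e^\lambda-1)$ and $d\log B/d\log\nu$ lie in $(0,1)$. So the $\theta$-derivative of $\log(A/B)$ lies between $0$ and $\frac{1-\psi'}2+\frac{1+\psi'}2=1$.

For $\vartheta\in\mathbb R^m$ and $\varepsilon\in\{\pm1\}^m$, define

$$Q_\vartheta(\varepsilon)=\frac1{\varepsilon!}\prod_{t=1}^m e^{(\vartheta_t\varepsilon_t-\psi(\vartheta_t))/2}.$$

Thus letter $t$ has weight $\lambda_t$ if it is $+1$ and $\nu_t$ if it is $-1$, where $(\lambda_t,\nu_t)$ corresponds to $\vartheta_t$ through (9).

**Lemma 7.** If $\vartheta_1\ge\dots\ge\vartheta_m$, then $\sum_\varepsilon Q_\vartheta(\varepsilon)\le4m\,e^{2\max_t|\vartheta_t|}$.

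*Proof.* We first show that, for $0<x_1\le x_2\le\cdots$,

$$\sum_{r\ge1}\frac{x_1\cdots x_r}{r!\,(e^{x_r}-1)}\le1.\tag{10}$$

Let $R_r(x)=(e^x-1)^{-1}\sum_{j\ge1}x^j/(j+r-1)!$. This is a ratio of positive power series whose coefficient ratios $j!/(j+r-1)!$ are nonincreasing in $j$. So $R_r$ is nonincreasing in $x$. Also $R_1=1$ and

$$R_r(x)=\frac{x}{r!\,(e^x-1)}+xR_{r+1}(x).$$

The $r$th term of (10) is therefore at most $x_1\cdots x_{r-1}R_r(x_r)-x_1\cdots x_rR_{r+1}(x_{r+1})$. These bounds telescope, proving (10).

Extend $\vartheta$ constantly beyond $m$. Then $\lambda_t$ is nonincreasing and $\nu_t$ is nondecreasing. A word consists of a possibly empty plus run, then $j$ *valleys*, then a possibly empty minus run. Here a valley is a nonempty minus run followed by a nonempty plus run.

By (6) and (10), the total weight of all valleys starting just after a given position $t$ is at most

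$$\sum_{r\ge1}\frac{\nu_{t+1}\cdots\nu_{t+r}}{r!}\,\bigl(e^{\lambda_{t+r}}-1\bigr)\le1.$$

Fix $j$, drop the constraint on the total length, and sum over run lengths from right to left. The result is at most $e^{\lambda_1+\nu_m}$. There are at most $m$ values of $j$.

It remains to note that $e^\lambda,e^\nu\le2e^{|\theta|}$. By symmetry, assume $u\le\frac12$. Then $\lambda\ge\log2$ and $\nu\le2u\log2$, so $e^\nu\le e^\lambda=1/u\le2\lambda/\nu$. $\square$

Now put $z=\zeta/n$ and $s_t=(t-\frac12)z$ for $1\le t\le2n$. Write $\theta_t,\eta_t,p_t$ for the values at $s_t$, and let $\boldsymbol\theta=(\theta_t)$. By (7), (8) and $\theta(\zeta)=0$, we have $\max_t|\theta_t|=O(\log n)$.

**Lemma 8.** For every word $\varepsilon$, we have $\mathbb P(\varepsilon)\le n^CQ_{\boldsymbol\theta}(\varepsilon)$.

*Proof.* We may assume $\varepsilon$ is a Dyck word. Let $W$ be the product in (5), and put $d_t=\theta_t-\theta_{t+1}>0$. A Dyck path has equally many up and down steps between any two adjacent levels. Using this, and then $x\le e^{x-1}$, we get

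$$W^2=\prod_{t=1}^{2n}\max(h_{t-1},h_t)\le\prod_{t=1}^{2n-1}(h_t+1)\le\prod_{t=1}^{2n-1}\frac{e^{d_t(h_t+1)}}{e\,d_t}.$$

Summation by parts gives $\sum d_th_t=\sum\theta_t\varepsilon_t$, and we have $\sum d_t=O(\log n)$.

By (7), $z/d_t$ is at most the maximum of $\eta$ on $[s_t,s_{t+1}]$. This maximum is $\eta_{t+1}$ for $t<n$, is $\eta_t$ for $t>n$, and is less than $1$ for $t=n$. Since $\eta_1=\eta_{2n}\ge c/n$, we obtain

$$W^2\le n^C(ez)^{-2n}\prod_{t=1}^{2n}\eta_te^{\theta_t\varepsilon_t}.$$

By (1), $\ell_n/n!\ge c(ez)^{-n}$. Take square roots and substitute in (5), recalling that $\eta_t=e^{-\psi(\theta_t)}$. $\square$

Let $U(t,t')$ be the number of left endpoints in $(t,t']$.

**Proposition 9.** There is a constant $C_1$ such that, with probability $1-O(1/n)$,

$$\Bigl|U(t,t')-\sum_{t<i\le t'}p_i\Bigr|\le C_1\sqrt{(t'-t)\log n}\qquad\text{for all }0\le t<t'\le2n.\tag{11}$$

*Proof.* Let $m=t'-t$, and let $X$ be the difference inside the absolute value. For $|\delta|\le4$, form $\vartheta$ by adding $\delta$ to $\boldsymbol\theta$ on $(t,t']$.

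This sequence consists of at most three nonincreasing pieces. Cutting a run can only increase its weight, because $(a+b)!\ge a!\,b!$. So Lemma 7 gives $\sum_\varepsilon Q_\vartheta(\varepsilon)\le n^C$. By (9) and Taylor's theorem,

$$Q_\vartheta(\varepsilon)\ge Q_{\boldsymbol\theta}(\varepsilon)\,e^{\delta X-\delta^2m/8}.$$

Lemma 8 now gives $\mathbb Ee^{\delta X}\le n^Ce^{\delta^2m/8}$. For $0<x\le m$, the choices $\delta=\pm4x/m$ yield

$$\mathbb P(|X|\ge x)\le2n^Ce^{-2x^2/m}.$$

This is trivial for $x>m$. A union bound finishes the proof. $\square$

## 6. Proof of Theorem 2

Condition on a word satisfying (11). All estimates below are uniform over such words.

### Clique number

Put $t^*=\min(t,2n-t)$. Apply (11) to $(0,t]$ or to $(t,2n]$. Since $2p-1=\eta'$ is bounded and monotone, comparing sums with integrals gives

$$h_t=\eta(tz)/z+O\bigl(1+\sqrt{t^*\log n}\bigr).\tag{12}$$

We have $\omega=\max_th_t$ and $\max\eta=\log^22$, which proves part 2.

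By (8) and (12), we also have

$$h_t\ge ct^*\qquad\text{whenever }t^*\ge C\log n.\tag{13}$$

### Limit measure

Represent the pair $t<t'$ by the interval $[u(s_t),u(s_{t'})]$. Let $\rho_n$ be the empirical measure of these intervals.

Fix $0<x<y<1$. Let $t_0$ and $t_1$ be the last indices with $u(s_t)\le x$ and $u(s_t)\le y$, respectively. Then $n\rho_n([0,x]\times(y,1])$ counts the intervals that are open after step $t_0$ and still open after step $t_1$. By (★), each of the $h_{t_0}$ candidates survives with probability

$$\Pi=\prod_{t_0<t\le t_1,\ \varepsilon_t=-1}\Bigl(1-\frac1{h_{t-1}}\Bigr).$$

Two given candidates both survive with probability $\prod(1-2/h_{t-1})\le\Pi^2$. So the count has variance at most $n$.

By (11), the measure with mass $z$ at each $s_t$ for which $\varepsilon_t=-1$ converges weakly to $(1-p)\,ds=B\,du$. Together with (12), this gives

$$\Pi\to\exp\Bigl(-\int_x^y\frac B\eta\,du\Bigr)=\exp\Bigl(\int_x^y\frac{du}{u\log u}\Bigr)=\frac{\log y}{\log x}.$$

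Also $h_{t_0}/n\to\zeta^{-1}\log x\,\log(1-x)$. Hence, in probability,

$$\rho_n([0,x]\times(y,1])\to\zeta^{-1}\log(1-x)\log y=\rho([0,x]\times(y,1]).$$

Taking differences gives convergence on every half-open rectangle whose closure lies in the open triangle $0<x<y<1$. Finite disjoint unions of arbitrarily small such rectangles have $\rho$-mass arbitrarily close to $1$. So $\rho_n\to\rho$ weakly in probability.

Subgraph densities are integrals of bounded functions that are almost everywhere continuous for the powers of $\rho$. They therefore converge too, as in Diaconis, Holmes and Janson [DHJ, §3].

Expanding each $1/(1-x_i)$ as a geometric series shows that $r$ independent $\rho$-intervals are pairwise disjoint with probability

$$\frac{r!}{\zeta^r}\int_{0<x_1<y_1<\dots<x_r<y_r<1}\prod_{i=1}^r\frac{dx_i\,dy_i}{(1-x_i)y_i}
=\frac{r!}{\zeta^r}\sum_{1\le m_1<\dots<m_r}\frac1{m_1^2\cdots m_r^2}.$$

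By Euler's product for the sine, the last sum is $\pi^{2r}/(2r+1)!$. This proves part 1.

### Independence number

We use the greedy algorithm, as Justicz, Scheinerman and Winkler [JSW] did for independent intervals. Fix a small $\delta>0$.

*The two ends.* Consider pairs $t'<t\le\delta n$. Call such a pair *long* if $t-t'\ge\sqrt t$. A long pair has $\sqrt t-\sqrt{t'}\ge\frac12$, so a disjoint family contains at most $2\sqrt{\delta n}$ long pairs.

By (★), the pair ending at $t$ fails to be long with probability at most $\min(1,\sqrt t/h_{t-1})$. By (13), these probabilities sum to $O(\log n+\sqrt{\delta n})$.

The right end is handled by reflection, since the pairing is uniform and (13) is symmetric. Thus the largest disjoint family of pairs not contained in $(\lceil\delta n\rceil,(2-\delta)n]$ has expected size

$$O(\log n+\sqrt{\delta n}),\tag{14}$$

with a constant independent of $\delta$.

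*The middle.* From here on, constants may depend on $\delta$. Let $T_0=\lceil\delta n\rceil$. Let $T_{j+1}$ be the first time at which an interval opened after $T_j$ closes, or $\infty$ if there is none. Put $N=\min\{j:T_j>(2-\delta)n\}$. The greedy choice is optimal, so the largest disjoint family inside $(T_0,(2-\delta)n]$ has size $N-1$.

Condition on the past up to $T_j=t\le(2-\delta)n$, and put $\Delta=T_{j+1}-t$. By (★),

$$\mathbb P(\Delta>m)=\prod_{t<t'\le t+m,\ \varepsilon_{t'}=-1}\Bigl(1-\frac{U(t,t')}{h_{t'-1}}\Bigr).\tag{15}$$

Let $m\le m_0=\lfloor n^{0.55}\rfloor$, and evaluate $p$ and $\eta$ at $tz$. By (11) and (12), throughout this range,

$$U(t,t')=p\,(t'-t)+O(n^{0.28}),\qquad h_{t'-1}=\frac\eta z\bigl(1+O(n^{-0.45})\bigr).$$

So (15) has $(1-p)m+O(n^{0.28})$ factors, and in the $i$th one $U=\frac p{1-p}\,i+O(n^{0.28})$. These values of $U$ sum to $\frac12p(1-p)m^2+O(n^{0.83})$. The squares of the ratios $U/h$ sum to $O(m^3/n^2)=o(1)$. Therefore, uniformly for $m\le m_0$,

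$$\mathbb P(\Delta>m)=(1+o(1))\,e^{-\kappa(t)m^2},\qquad\kappa(t)=\frac{p(1-p)z}{2\eta}\asymp\frac1n.$$

The truncated step $\tilde\Delta=\min(\Delta,m_0)$ thus has mean $(1+o(1))\sqrt{\pi/(4\kappa(t))}$ and second moment $O(n)$. With probability $1-O(ne^{-cn^{0.1}})$, none of the first $N$ steps is truncated.

Define $\Psi(t)=\int_0^t\sqrt{4\kappa/\pi}$. Since $dt=(A+B)\,du/z$ and $AB=\eta/(u(1-u))$, we have

$$\Psi(t)=\sqrt{\frac2{\pi z}}\int_0^{u(tz)}\frac{du}{\sqrt{u(1-u)}},\qquad\Psi(2n)=\sqrt{\frac{2\pi}z}=\sqrt{\frac{12n}\pi}.$$

Put $\xi_j=\Psi(T_j+\tilde\Delta)-\Psi(T_j)$ for $j<N$, and $\xi_j=1$ for $j\ge N$. Over a window of length $m_0$, the derivative $\Psi'$ varies by a factor $1+o(1)$. So each $\xi_j$ is nonnegative, with conditional mean $1+o(1)$ and conditional second moment $O(1)$. Doob's maximal inequality gives

$$\max_{m\le3\sqrt n}\Bigl|\sum_{j<m}\xi_j-m\Bigr|=o(\sqrt n)\quad\text{in probability}.$$

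When no step is truncated, the sum telescopes:

$$\sum_{j<N}\xi_j=\Psi((2-\delta)n)-\Psi(\delta n)+o(\sqrt n)<2\sqrt n.$$

Together these estimates force $N\le3\sqrt n$ with probability tending to $1$, and hence

$$N=\Psi((2-\delta)n)-\Psi(\delta n)+o(\sqrt n)\quad\text{in probability}.$$

Now let $\delta\to0$ and apply Markov's inequality to (14). This gives $\alpha/\sqrt n\to\sqrt{12/\pi}$ in probability, proving part 3. $\square$
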